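\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\den}[1]{\llbracket #1 \rrbracket}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\ent}{\models^{V}_{\C}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\coNEXP}{\mathrm{coNEXP}}

\title{Strong Entailment in Equilibrium Logic\\ for Arbitrary Classes of Contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strong entailment holds between two formulas when the equilibrium models of the first remain among those of the second after any context is added to both. Aguado, Cabalar, Pearce, P\'erez and Vidal characterised this relation in denotational terms. We extend their theorem to formulas with hidden atoms and to every class of contexts closed under conjunction and substitution of atoms. Without hidden atoms, exactly five entailment relations arise. With hidden atoms there are infinitely many, and we prove a trichotomy: for every class that is finitely generated or generated by rules, entailment is $\Pi^P_3$-complete, $\Pi^P_4$-complete or $\coNEXP$-complete. In particular, restricting the contexts to normal programs raises the complexity from the known $\Pi^P_4$ to $\coNEXP$. The hypothesis on generation cannot be dropped, since other classes give a continuum of relations, including undecidable ones.
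\end{abstract}

\section{Introduction}

Answer Set Programming (ASP) rests on the stable model semantics~\cite{GL88}, which Equilibrium Logic~\cite{Pea06} extends to arbitrary formulas by selecting minimal models in G\"odel's three-valued logic $G_3$, or Here-and-There. As the semantics is non-monotonic, whether one piece of a program can replace another depends on the surrounding \emph{context}. Two programs are interchangeable in all contexts exactly when they are equivalent in $G_3$~\cite{LPV01}. Aguado et al.~\cite{ACP15} isolated one direction of this property, \emph{strong entailment}, and characterised it by two inclusions between sets of interpretations.

Two refinements of this picture have been studied at length. The first restricts the contexts. Sets of facts lead to uniform equivalence~\cite{EF03}, and the usual syntactic restrictions give back ordinary, uniform or strong equivalence~\cite{PV04,Wol08}. For instance, normal programs distinguish as much as arbitrary contexts do. The second refinement hides auxiliary atoms. Eiter, Tompits and Woltran~\cite{ETW05} characterised the resulting inclusion problem when contexts are disjunctive programs, and proved it $\Pi^P_4$-complete. A denotational account for arbitrary formulas and forks is given in~\cite{ACF19}, and closely related conditions appear in work on forgetting~\cite{GKL16,SW24}. When contexts are sets of facts, the problem is $\Pi^P_3$-complete~\cite{OTW07,OSTW21}. These characterisations and bounds concern the two ends of a range of context classes. We know of no corresponding analysis for the classes in between, although these include the normal programs.

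In this paper we treat every class of contexts that is closed under conjunction and under substitution of atoms for atoms. We attach a closure operator to the class, describe it explicitly (Theorem~\ref{th:closure}), and use it to characterise entailment with hidden atoms (Theorem~\ref{th:main}). Two classes give the same entailment precisely when they have the same operator (Theorem~\ref{th:galois}). If nothing is hidden, the relations collapse to five (Theorem~\ref{th:five}), and the theorem of~\cite{ACP15} is one of the five cases.

Our main result, Theorem~\ref{th:tri}, determines the complexity of entailment for all classes that are finitely generated or generated by rules. The answer is not monotone in the class:
\begin{center}
\begin{tabular}{ll}
\hline
Contexts & Entailment with hidden atoms\\
\hline
facts & $\Pi^P_3$-complete \cite{OTW07}\\
unary programs & $\Pi^P_3$-complete\\
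disjunctive facts & $\Pi^P_4$-complete\\
normal programs & $\coNEXP$-complete\\
dual-normal programs & $\coNEXP$-complete\\
disjunctive programs & $\Pi^P_4$-complete \cite{ETW05}\\
\hline
\end{tabular}
\end{center}
Here $\NEXP$ is non-deterministic exponential time. The conditions in~\cite{ACP15,ETW05} use a fixed number of quantifiers over interpretations, followed by a polynomial-time test. It follows that no condition of this form exists for normal contexts, unless $\NEXP$ lies in the polynomial hierarchy. Finally, Theorem~\ref{th:cont} shows that the trichotomy is false if no hypothesis is placed on the class.

Our tools come from the theory of Boolean constraints: Post's classification of clones~\cite{Post41} and the correspondence between clones and relations~\cite{Gei68,BKKR69}. Minimality of equilibrium models forces us to use a restricted existential quantifier. It is a variant of the uniqueness quantifier of Lagerkvist and Nordh~\cite{LN19}, who found that such a restriction can lose expressive power.

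Section~\ref{sec:g3} fixes notation, and Section~\ref{sec:sets} studies the sets that a class of contexts can define. Section~\ref{sec:den} gives the denotational characterisation. Section~\ref{sec:ent} compares the resulting relations, Section~\ref{sec:cx} classifies their complexity, and Section~\ref{sec:conc} lists some remaining questions. The more technical proofs are in Appendix~\ref{app}.

\section{The logic $G_3$ and equilibrium models}\label{sec:g3}

Formulas are built from an infinite supply of atoms with $\bot,\wedge,\vee,\to$, and $\neg\alpha$ abbreviates $\alpha\to\bot$. We write $\at(\alpha)$ for the atoms of $\alpha$. An \emph{interpretation} is a pair $(H,T)$ of finite sets of atoms with $H\subseteq T$. It gives value $2$ to the atoms of $H$, value $1$ to those of $T\setminus H$, and value $0$ to all other atoms and to $\bot$. Conjunction is minimum and disjunction is maximum. An implication has value $2$ if its antecedent does not exceed its consequent, and the value of the consequent otherwise. The \emph{denotation} $\den\alpha$ is the set of interpretations giving $\alpha$ value $2$. We write $T\models\alpha$ when $(T,T)\in\den\alpha$, which is classical satisfaction.

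It is convenient to cut a denotation into \emph{slices}
\[
\alpha^T=\{H\subseteq T : (H,T)\in\den\alpha\}.
\]
A non-empty slice $\alpha^T$ always contains $T$, and $(\alpha\wedge\beta)^T=\alpha^T\cap\beta^T$. The set $T$ is an \emph{equilibrium model} of $\alpha$ if $\alpha^T=\{T\}$. In that case $T\subseteq\at(\alpha)$.

A \emph{rule} is an implication from a conjunction of literals (its body) to a disjunction of literals (its head), and a \emph{program} is a conjunction of rules. A program is \emph{disjunctive} if its heads contain no negation. It is \emph{normal} if, in addition, each head has at most one atom. A disjunctive program is \emph{dual-normal}~\cite{FTW15} if each rule with a non-empty head has at most one unnegated body atom. A \emph{fact} is an atom, a \emph{disjunctive fact} is a non-empty disjunction of atoms, and a \emph{unary program} consists of facts and rules $p\to q$.

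The slice of a rule at a classical model $T$ is either $2^T$ or the set of models of a clause $\bigwedge N\to\bigvee M$ with $M\neq\emptyset$ and $M\cap N=\emptyset$. Here $N$ consists of the unnegated body atoms, and $M$ of the unnegated head atoms that lie in $T$.

In this notation, the result we extend reads as follows.

\begin{theorem}[Theorem 9 in \cite{ACP15}]\label{th:source}
The equilibrium models of $\alpha\wedge\gamma$ are equilibrium models of $\beta\wedge\gamma$ for every formula $\gamma$ iff each classical model $T$ of $\alpha$ satisfies (i) $T\models\beta$ and (ii) $\beta^T\subseteq\alpha^T$.
\end{theorem}

\section{Sets defined by contexts}\label{sec:sets}

\begin{definition}[Class of contexts]
A \emph{class of contexts} is a set $\C$ of formulas that contains $\top=\neg\bot$ and is closed under conjunction and under substitution of atoms for atoms. The class \emph{generated} by a set of formulas consists of the finite conjunctions of their substitution instances.
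\end{definition}

Fix a class $\C$ and a set of generators, possibly $\C$ itself. We identify subsets of a finite set with $0/1$ tuples. Let $\Gamma$ be the set of non-empty slices $\gamma^S$, for generators $\gamma$ and $S\subseteq\at(\gamma)$, read as Boolean relations. Each of them contains the all-ones tuple, and $\Gamma$ is finite if there are finitely many generators. A \emph{constraint} applies a relation of $\Gamma$ to a list of atoms, possibly with repetitions. A \emph{system on $S$} is a finite conjunction of constraints with atoms in $S$. Its \emph{solutions} are the subsets of $S$ that satisfy it.

\begin{lemma}\label{lem:slice}
The non-empty slices $\gamma^S$ with $\gamma\in\C$ are exactly the solution sets of systems on $S$. Each is realised by some $\gamma$ with $\at(\gamma)\subseteq S\cup\{a\}$, for any chosen atom $a\notin S$.
\end{lemma}
\begin{proof}
If $\sigma$ is a substitution on the atoms of a generator $\delta$, then $(H,S)\in\den{\sigma\delta}$ iff $(\sigma^{-1}H,\sigma^{-1}S)\in\den\delta$. So a non-empty slice of $\sigma\delta$ is given by one constraint. Conversely, a constraint that applies $\delta^{S'}$ along $\sigma:S'\to S$ is obtained by extending $\sigma$ so that the other atoms of $\delta$ go to $a$. Conjunction corresponds to intersection on both sides.
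\end{proof}

A context may use atoms of its own, but these must be derivable if an equilibrium model is to result. This motivates the next notion.

\begin{definition}[Definable set]
Let $Y$ and $Z$ be disjoint. A system on $Y\cup Z$ is \emph{founded on $Y$} if $Y\cup Z$ is its only solution containing $Y$. It then \emph{defines} the set of all $H\cap Y$ with $H$ a solution. For $W\subseteq 2^Y$, the \emph{closure} $\cl(W)$ is the least definable subset of $2^Y$ that includes $W$.
\end{definition}

The closure exists because $2^Y$ is definable and definable sets are closed under intersection (rename the sets $Z$ apart). It always contains $Y$. If a constraint in a founded system is replaced by a founded definition with new atoms, the system stays founded. Hence \emph{definable relations can be added to $\Gamma$ without changing the definable sets}.

A Boolean function is a \emph{polymorphism} if every relation in $\Gamma$ is closed under it, acting coordinatewise. We allow nullary functions. The polymorphisms form a clone $F$, which contains the constant $1$. Every definable set is closed under $F$, so $F$ depends only on which sets are definable. For $W=\{H_1,\dots,H_k\}\subseteq 2^Y$ we have
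\[
\gen W:=\{f(H_1,\dots,H_k): f\in F \text{ is $k$-ary}\}\subseteq\cl(W).
\]
Note that the constant $1$ yields $Y$, and that $\wedge,\vee,\neg$ act as intersection, union and complement in $Y$. We need the following known facts, where brackets denote the generated clone.

\begin{proposition}[\cite{Post41}; see \cite{BCRV03,CKZ08}]\label{prop:post}
A clone containing the constant $1$ has exactly one of the following types:
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\emph{degenerate:} & $[1]$, $[0,1]$ or $[\neg,1]$; & \emph{meet:} & $[\wedge,1]$ or $[\wedge,0,1]$;\\
\emph{affine:} & $[\leftrightarrow]$ or $[\leftrightarrow,0]$; & \emph{join:} & $[\vee,1]$ or $[\vee,0,1]$;\\
\emph{mixed:} & \multicolumn{3}{l}{any clone containing $1$ and $x\vee(y\wedge z)$.}
\end{tabular}
\end{center}
A relation containing the all-ones tuple is closed under $\wedge$ iff it is a conjunction of clauses with exactly one positive literal. It is closed under $\vee$ iff it is a conjunction of clauses with at most one negative literal. It is closed under $x\vee(y\wedge z)$ iff it is a conjunction of positive clauses and implications $p\to q$.
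\end{proposition}

Thus $\vee\in F$ exactly in the join and mixed types. From the clauses arising as slices, we find $F=[\wedge,1]$ for normal programs, $F=[\vee,1]$ for dual-normal programs, and $F=[1]$ for disjunctive programs and for all formulas. Facts, disjunctive facts and unary programs have mixed type.

Given a system, write $u\sqsubseteq v$ if every solution containing $u$ contains $v$. Call an atom \emph{frozen} if it belongs to every solution. By \emph{the fact}, \emph{equality} and \emph{implication} we mean the relations $p$, $p\leftrightarrow q$ and $p\to q$, read classically.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] If some relation of $\Gamma$ omits $\emptyset$, the fact is definable.
\item[(ii)] If some relation of $\Gamma$ is not upward closed, equality is definable.
\item[(iii)] If all relations of $\Gamma$ contain $\emptyset$ and one is not closed under complement, implication is definable.
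\item[(iv)] Let $\vee\in F$. In a system founded on $Y$, each atom $z$ is frozen or satisfies $p\sqsubseteq z$ for some $p\in Y$. In the latter case, if $z$ is not frozen and implication is not definable, then also $z\sqsubseteq p$.
\end{enumerate}
\end{lemma}

To describe the closure we use the canonical systems of~\cite{Gei68,BKKR69}. Suppose equality is definable. Add it to $\Gamma$, and add implication too if it is definable. Given $W=\{H_1,\dots,H_k\}\subseteq2^Y$, the \emph{column} $c_p\in\{0,1\}^k$ of $p\in Y$ records which $H_i$ contain $p$. Let $D\subseteq\{0,1\}^k$ contain all the $c_p$, and regard its elements as new atoms. The system $\varphi_D$ consists of the equalities $p\leftrightarrow c_p$ and of all constraints on $D$ that hold in each of the $k$ coordinates. Only finitely many of these are inequivalent.

We view a solution of $\varphi_D$ as a map $f:D\to\{0,1\}$, with \emph{visible part} $\{p\in Y: f(c_p)=1\}$. The $i$-th projection is a solution with visible part $H_i$. If $D=\{0,1\}^k$, the solutions are the $k$-ary polymorphisms.

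\begin{theorem}\label{th:closure}
Let $Y\ne\emptyset$ and $W=\{H_1,\dots,H_k\}\subseteq 2^Y$.
\begin{enumerate}
\item[(i)] If equality is definable and the constant $1$ is the only $k$-ary $f\in F$ with $f(H_1,\dots,H_k)=Y$, then $\cl(W)=\gen W$.
\item[(ii)] If $\vee\notin F$, then $\cl(W)=\gen W$.
\item[(iii)] If $\vee\in F$ and implication is definable, then $\cl(W)$ is defined by $\varphi_D$, where $D$ is the set of tuples $c$ with $c\geq c_p$ for some $p\in Y$.
\item[(iv)] If $\vee\in F$ and implication is not definable, then $\cl(W)$ is the solution set of all constraints that hold throughout $W$ and whose arguments are atoms of $Y$ or, if the fact is definable, the constant $1$.
\end{enumerate}
\end{theorem}

\noindent Cases (ii)--(iv) cover every class of contexts.

\section{Denotations with hidden atoms}\label{sec:den}

Let $\alpha,\beta$ be formulas and $V$ a finite set of atoms. The atoms of $\alpha$ and $\beta$ outside $V$ are \emph{hidden}. An \emph{outcome} of a formula is an equilibrium model with its hidden atoms deleted.

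\begin{definition}[Entailment]
We write $\alpha\ent\beta$ if, for every $\gamma\in\C$ without hidden atoms, each outcome of $\alpha\wedge\gamma$ is an outcome of $\beta\wedge\gamma$.
\end{definition}

\begin{definition}[View]
The \emph{trace} of a classical model $T\subseteq V\cup\at(\alpha)$ of $\alpha$ is
\[
\alpha[T]=\{H\cap V: H\in\alpha^T,\ H\neq T\}.
\]
For $Y\subseteq V$, the \emph{view} $\den\alpha_Y$ is the set of traces of all such $T$ with $T\cap V=Y$.
\end{definition}

Up to presentation, these are the structures used for unrestricted contexts in~\cite{ETW05,GKL16,ACF19}.

\subsection{Characterisation of entailment}

\begin{lemma}\label{lem:outcome}
Let $\gamma$ have no hidden atoms, let $Y\subseteq V$, and let $Z$ be a finite set of atoms that are neither hidden nor in $V$. Put $R=\{H\cap Y: H\in\gamma^{Y\cup Z}\}$. Then $Y\cup Z$ is an outcome of $\alpha\wedge\gamma$ iff
\begin{enumerate}
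\item[(a)] the members of $\gamma^{Y\cup Z}$ containing $Y$ are exactly $Y\cup Z$, and
\item[(b)] $R$ is disjoint from some member of $\den\alpha_Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
An equilibrium model with this outcome has the form $T\cup Z$, where $T\subseteq V\cup\at(\alpha)$ and $T\cap V=Y$. For $H\subseteq T$ and $Z'\subseteq Z$, the set $H\cup Z'$ belongs to $(\alpha\wedge\gamma)^{T\cup Z}$ iff $H\in\alpha^T$ and $(H\cap V)\cup Z'\in\gamma^{Y\cup Z}$. The only such set with $H=T$ is $T\cup Z$ iff $T\models\alpha$ and (a) holds. There is no such set with $H\ne T$ iff $R\cap\alpha[T]=\emptyset$.
\end{proof}

\begin{theorem}\label{th:main}
For any class of contexts $\C$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\alpha\ent\beta$;
\item[(ii)] for all $Y\subseteq V$ and $W\subseteq 2^Y$, if $W$ meets every member of $\den\beta_Y$, then $\cl(W)$ meets every member of $\den\alpha_Y$.
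\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $Y\cup Z$ is an outcome of $\alpha\wedge\gamma$ but not of $\beta\wedge\gamma$. By Lemma~\ref{lem:slice} and condition (a), the set $R$ of Lemma~\ref{lem:outcome} is definable. It misses a member of $\den\alpha_Y$. As (a) does not depend on $\alpha$, it meets every member of $\den\beta_Y$. So (ii) fails for $W=R$.

Conversely, let (ii) fail for $Y$ and $W$. Take a founded system on $Y\cup Z$ defining $\cl(W)$. Realise it by some $\gamma\in\C$ as in Lemma~\ref{lem:slice}, choosing $Z$ and the extra atom outside $V\cup\at(\alpha)\cup\at(\beta)$. By Lemma~\ref{lem:outcome}, $Y\cup Z$ is an outcome of $\alpha\wedge\gamma$ and not of $\beta\wedge\gamma$.
\end{proof}

We will often use the equivalent form given by this proof: \emph{entailment fails iff, for some $Y$, a definable $R\subseteq 2^Y$ misses a member of $\den\alpha_Y$ and meets all members of $\den\beta_Y$.}

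For disjunctive programs or arbitrary formulas, Theorem~\ref{th:closure}(ii) gives $\cl(W)=W\cup\{Y\}$. Condition (ii) then says that every $B\in\den\alpha_Y$ with $Y\notin B$ includes some member of $\den\beta_Y$. This is the criterion of~\cite{ETW05,ACF19}. For normal programs we get a different one.

\begin{corollary}\label{cor:normal}
Let $\C$ be the class of normal programs. Then $\alpha\ent\beta$ iff, whenever $W\subseteq2^Y$ meets every member of $\den\beta_Y$, each member of $\den\alpha_Y$ contains $Y$ or an intersection of members of $W$.
\end{corollary}

By Proposition~\ref{prop:post}, a subset of $2^Y$ that contains $Y$ and is closed under intersection is the slice of a negation-free normal program over $Y$. So this relation does not change if contexts must be negation-free, or may only use atoms of $V$.

\begin{example}
Let $V=\{p,q\}$, and consider the normal programs
\begin{align*}
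\alpha&=(p\to q)\wedge(q\to p)\wedge\neg\neg p,\\
\beta&=(\neg a\to b)\wedge(\neg b\to a)\wedge\neg(a\wedge b)\wedge(a\to p)\wedge(b\to q)\wedge\neg\neg p\wedge\neg\neg q.
\end{align*}
Only the views at $Y=V$ are non-empty. The single trace of $\alpha$ is $\{\emptyset\}$, and the two traces of $\beta$ are $\{\{p\}\}$ and $\{\{q\}\}$. Since $\{p\}\cap\{q\}=\emptyset$, entailment holds for all normal contexts. It fails for $\gamma=p\vee q$, because $\alpha\wedge\gamma$ has the equilibrium model $\{p,q\}$ and $\beta\wedge\gamma$ has none.
\end{example}

\subsection{Programs with prescribed views}

For lower bounds we need to prescribe views succinctly. We use the saturation technique of~\cite{EG95}. Let $P,J,Q,U$ be disjoint sets of atoms, with a new atom $\bar a$ for each $a\in P\cup J$. For $y\subseteq P$ put $\hat y=y\cup\{\bar a:a\in P\setminus y\}$, and define $\hat\jmath$ likewise for $j\subseteq J$.

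\begin{lemma}\label{lem:real}
From a Boolean circuit $g(y,j,K,u)$, whose inputs are subsets of $P,J,Q,U$ respectively, one can compute in polynomial time a disjunctive program $\Pi_g$ with the following property. For $V=P\cup\{\bar a:a\in P\}\cup Q$, the non-empty views of $\Pi_g$ are those at the sets $Y=\hat y\cup Q$, and such a view consists of the traces
\[
\{\hat y\cup K: K\subseteq Q \text{ and } g(y,j,K,u) \text{ holds for some } u\subseteq U\}\qquad(j\subseteq J).
\]
\end{lemma}
\begin{proof}
After adding an atom to $U$ for each gate, we may assume that $g$ is a conjunction of clauses. Take a new atom $s$ and the rules
\[
\begin{array}{ll}
\neg a\to\bar a,\quad \neg\bar a\to a,\quad a\wedge\bar a\to\bot & \text{for } a\in P\cup J,\\
\bigwedge N\to s\vee\bigvee M & \text{for each clause } \bigwedge N\to\bigvee M \text{ of } g,\\
s\to a & \text{for } a\in Q\cup U,
\end{array}
\]
together with $\neg s\to\bot$. The classical models are the sets $T=\hat y\cup\hat\jmath\cup Q\cup U\cup\{s\}$. Every $H\in\Pi_g^T$ includes $\hat y\cup\hat\jmath$, and equals $T$ if it contains $s$. A set $H$ with $\hat y\cup\hat\jmath\subseteq H\subseteq T\setminus\{s\}$ belongs to $\Pi_g^T$ iff it satisfies $g$.
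\end{proof}

\section{Entailment relations}\label{sec:ent}

The closure operator contains no redundant information about the class.

\begin{theorem}\label{th:galois}
Let $\C$ and $\D$ be classes of contexts. Then $\alpha\ent\beta$ implies $\alpha\models^V_{\D}\beta$ for all $\alpha,\beta,V$ iff every set definable in $\D$ is definable in $\C$.
\end{theorem}
\begin{proof}
The direction from right to left follows from Theorem~\ref{th:main}. For the converse, let $R\subseteq2^Y$ be definable in $\D$. Lemma~\ref{lem:real}, with $P=\emptyset$ and $Q=V=Y$, gives programs whose only non-empty views are $\den\alpha_Y=\{2^Y\setminus R\}$ and $\den\beta_Y=\{\{H\}:H\in R\}$. For any class, entailment between them fails iff $R$ is definable in that class. It fails for $\D$, hence for $\C$.
\end{proof}

\begin{corollary}
Facts, unary programs, normal programs and disjunctive programs give four different entailment relations. Disjunctive facts with at most $m$ atoms give a different relation for each $m\geq1$.
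\end{corollary}
\begin{proof}
Facts define only upward closed sets, and $p\to q$ is not upward closed. Unary programs have the polymorphism $\vee$, which normal programs lack. Normal programs have $\wedge$, which disjunctive programs lack. The function ``at least two of the $m+1$ arguments are $1$'' preserves positive clauses with at most $m$ atoms, but not those with $m+1$ atoms.
\end{proof}

Without hidden atoms, most of these distinctions disappear.

\begin{theorem}\label{th:five}
Suppose no atom is hidden. Then $\alpha\ent\beta$ iff every classical model $T\subseteq V$ of $\alpha$ satisfies:
\begin{enumerate}
\item[(i)] if $T\not\models\beta$, then $\cl(\{T\})$ meets $\alpha^T\setminus\{T\}$;
\item[(ii)] for each $H\in\beta^T\setminus\{T\}$, the set $\cl(\{H\})$ meets $\alpha^T\setminus\{T\}$.
\end{enumerate}
The closure in $2^T$ is given by the first applicable row of the table below. As $\C$ ranges over all classes of contexts, exactly five relations arise.
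\begin{center}
\upshape
\begin{tabular}{llll}
\hline
& Relations of $\Gamma$ & $\cl(\{H\})$ & Sample generators\\
\hline
1 & all contain every tuple & $2^T$ & $\top$\\
2 & all are upward closed & $\{K:H\subseteq K\subseteq T\}$ & $p$\\
3 & some omits $\emptyset$ & $\{H,T\}$ & $p$, \ $p\to q$\\
4 & all are closed under complement & $\{\emptyset,H,T\setminus H,T\}$ & $p\leftrightarrow q$\\
5 & any other case & $\{\emptyset,H,T\}$ & $p\to q$\\
\hline
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
Now $\den\alpha_T$ is $\{\alpha^T\setminus\{T\}\}$ if $T\models\alpha$, and is empty otherwise. The same holds for $\beta$. In Theorem~\ref{th:main} it suffices to consider minimal sets $W$, and these are empty or singletons. Since $\cl(\emptyset)=\cl(\{T\})$, we obtain (i) and (ii).

Row 1 is immediate. By Lemma~\ref{lem:basic}, we can use facts in row 2, facts and equalities in row 3, equalities in row 4, and implications in row 5. These define the listed sets. No smaller set will do: definable sets are upward closed in row 2, contain $\emptyset$ in rows 4 and 5, and are closed under complement in row 4.

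For $T=V=\{p,q,r\}$ and $H=\{p\}$ the five closures differ. For $K\subsetneq T$, the formula
\[
\theta_K=\bigwedge_{a\in T}\neg\neg a\ \wedge\bigwedge_{a\in K}a\ \wedge\bigwedge_{a,b\in T\setminus K}(a\to b)
\]
has $T$ as its only classical model within $V$, with slice $\{K,T\}$. So $\theta_K\ent\theta_H$ iff $K\in\cl(\{H\})$, and the five relations differ.
\end{proof}

Rows 1 and 2 give weak and uniform entailment. Row 3 gives exactly the conditions of Theorem~\ref{th:source}, so the table also identifies all classes for which that theorem holds. Rows 4 and 5 occur only for classes without facts.

\section{Complexity}\label{sec:cx}

For a fixed class $\C$, we consider the problem of deciding $\alpha\ent\beta$ on input $\alpha,\beta,V$. Call $\C$ \emph{wide} if it defines the same sets as the class generated by all disjunctive facts, or as the class generated by these and $p\to q$. Wide classes have mixed type.

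\begin{theorem}\label{th:tri}
Let $\C$ be a class of contexts. If $\vee\in F$, assume that $\C$ is finitely generated or generated by rules. Then deciding $\alpha\ent\beta$ is
\begin{enumerate}
\item[(i)] $\coNEXP$-complete if $F$ has meet or join type;
\item[(ii)] $\Pi^P_4$-complete if $F$ is degenerate or $\C$ is wide;
\item[(iii)] $\Pi^P_3$-complete otherwise.
\end{enumerate}
The same holds for entailment in both directions. In all cases, hardness holds already for disjunctive programs $\alpha$ and $\beta$.
\end{theorem}

\subsection{Upper bounds}

When $\vee\in F$, we first reduce to finitely many relations and then bound the size of definitions. The next three lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:rules}
If $\C$ is generated by rules and $\vee\in F$, then $\C$ is wide or defines the same sets as a finite set of relations.
\end{lemma}

\begin{lemma}\label{lem:arity}
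Let $F$ have mixed type, and let the relations of $\Gamma$ have arity at most $r$, where $r\geq 1$. Then each definable $R\subseteq2^Y$ is a conjunction of definable relations of arity at most $2r$, applied to atoms of $Y$.
\end{lemma}

\begin{lemma}\label{lem:refute}
Let $F$ have join type, let $\Gamma$ contain implication and equality, and let its relations have arity at most $r$. Take $W$ and $D$ as in Theorem~\ref{th:closure}(iii), with $n=|Y|$, and let $K\subseteq Y$. Then $K\notin\cl(W)$ iff there is a set $E\subseteq D$, containing all the $c_p$, such that
\[
|E|\leq n+(r+8)\bigl(n(k+1)+1\bigr)
\]
and $\varphi_E$ has no solution with visible part $K$.
\end{lemma}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:tri}]
We bound the complexity of failure. By Lemma~\ref{lem:rules}, if $\vee\in F$ and $\C$ is not wide, we may take $\Gamma$ finite. For $Y=\emptyset$ the only definable set is $\{\emptyset\}$, so Theorem~\ref{th:closure} is only needed for $Y\neq\emptyset$. Below, $T$ is a classical model of $\alpha$ with $T\cap V=Y$, and $T'$ ranges over the classical models of $\beta$ with $T'\cap V=Y$. Membership in a trace is an NP property.

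\emph{Meet and join types.} Guess $Y$, $T$ and $W\subseteq 2^Y$. In exponential time, compute the views and check that $W$ meets every $\beta[T']$. It remains to verify that $K\notin\cl(W)$ for each $K\in\alpha[T]$. In cases (ii) and (iv) of Theorem~\ref{th:closure}, we compute $\cl(W)$ directly. In case (iii), we guess for each $K$ a set $E$ as in Lemma~\ref{lem:refute}. The system $\varphi_E$ has exponential size, and is a conjunction of clauses with at most one negative literal. So it can be tested in exponential time by unit propagation. Thus failure is in $\NEXP$.

\emph{Degenerate type.} Here $\cl(W)$ is the union of $\cl(\emptyset)$ and the sets $\cl(\{H\})$ for $H\in W$, each of which has at most four elements. Entailment fails iff there is a $T$ such that $\cl(\emptyset)$ misses $\alpha[T]$ and, for every $T'$, some $H\in\beta[T']$ has $\cl(\{H\})\cap\alpha[T]=\emptyset$. This is a $\Sigma^P_4$ condition.

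\emph{Wide classes.} By Proposition~\ref{prop:post}, the definable sets are those of the following form. Take a set $I$ of implications on $Y$ (with $I=\emptyset$ for the first kind of wide class) and a family of models of $I$ that contains $Y$. Then collect the models of $I$ that include a member of the family. So entailment fails iff there are $T$ and $I$ such that $Y\notin\alpha[T]$ and, for every $T'$, some model $H\in\beta[T']$ of $I$ is included in no model of $I$ from $\alpha[T]$. This is again a $\Sigma^P_4$ condition.

\emph{Remaining cases.} Definable sets now have descriptions of polynomial size, which can be recognised and tested for membership in polynomial time. In the affine type, the definable sets are the sets $\gen W$. The complements of their members form a vector space over the two-element field, so $|Y|$ generators suffice. In the mixed type, use Lemma~\ref{lem:arity} and the fixed finite list of definable relations of arity at most $2r$. Entailment fails iff there are $T$ and a description of some $R$ such that $R$ misses $\alpha[T]$ and, for every $T'$, some $H\in\beta[T']$ lies in $R$. This is a $\Sigma^P_3$ condition.

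All three complexity classes are closed under intersection, which gives the bounds for entailment in both directions.
\end{proof}

\subsection{Lower bounds}

We encode a bit string $w=w_1\dots w_n$ by the set $\code(w)=\{e_{i,w_i}:1\le i\le n\}$, using $2n$ atoms $e_{i,0},e_{i,1}$. Different codes of the same length are incomparable under inclusion.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:tri}]
In each case we specify views, build $\alpha$ and $\beta$ by Lemma~\ref{lem:real} with the same $P$ and $Q$, and reduce to failure of entailment.

\emph{$\Pi^P_3$-hardness, for every class.} Given $\exists y\,\forall j\,\exists u\ g(y,j,u)$, take $Q=\emptyset$. At $Y=\hat y$, let $\alpha$ have the single trace $\emptyset$. Let the $j$-th trace of $\beta$ be $\{Y\}$ if $\exists u\,g(y,j,u)$ holds, and $\emptyset$ otherwise. Entailment fails iff, for some $y$, all traces of $\beta$ are non-empty. This happens iff the quantified formula is true.

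\emph{$\Pi^P_4$-hardness.} Given $\exists y\,\forall j\,\exists x\,\forall u\ \neg b(y,j,x,u)$, with non-empty blocks of variables, let $Q$ be the code atoms for the strings $jx$. At $Y=\hat y\cup Q$, write $S_{j,x}=\hat y\cup\code(jx)$. Give $\alpha$ the single trace $\{S_{j,x}:\exists u\ b(y,j,x,u)\}$. Give $\beta$, for each $j$, the trace consisting of all $S_{j,x}$ with that $j$.

The sets $S_{j,x}$ are pairwise incomparable, differ from $\emptyset$ and $Y$, and no two of them are complementary in $Y$. In the degenerate type, closure adds only $\emptyset$, $Y$ and complements. In a wide class it adds only supersets and $Y$. Hence the closure of a family of sets $S_{j,x}$ contains no further set of that form. So entailment fails iff, for some $y$, we can choose for each $j$ an $x$ with $S_{j,x}$ outside the trace of $\alpha$. This is the truth of the quantified formula.

\emph{$\coNEXP$-hardness for the join type.} It is $\NEXP$-complete to decide whether a graph on $\{0,1\}^n$, whose edges are given by a circuit, is $3$-colourable~\cite{PY86}. Take two disjoint sets of code atoms for pairs $(v,c)$ of a vertex and a colour, and write $L(v,c)$ and $M(v,c)$ for the two codes of $(v,c)$. Let $P=\emptyset$, and let $Y=Q$ consist of all these code atoms and one further atom $o$.

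For each vertex $v$, give $\beta$ the two traces
\[
\{L(v,c):c=1,2,3\}\qquad\text{and}\qquad\{M(v,c):c=1,2,3\}.
\]
Give $\alpha$ the single trace
\[
B=\{L(v,c)\cup M(w,d):\ (v=w \text{ and } c\neq d)\ \text{ or }\ (vw \text{ is an edge and } c=d)\}.
\]
These traces are recognised by circuits of polynomial size.

Suppose a definable set $R$ misses $B$ and meets all traces of $\beta$. For each $v$, choose $L(v,c_v)$ and $M(v,d_v)$ in $R$. As $R$ is closed under union, no $L(v,c_v)\cup M(w,d_w)$ belongs to $B$. Hence $c_v=d_v$ for all $v$, and $v\mapsto c_v$ is a proper colouring.

Conversely, given a proper colouring, let $W$ consist of all $L(v,c_v)$ and $M(v,c_v)$. It meets every trace of $\beta$. Some relation of $\Gamma$ is not upward closed, as otherwise $F$ would have mixed type. So equality is definable. No member of $W$ contains $o$, so any $f\in F$ mapping $W$ to $Y$ has $f(0,\dots,0)=1$. In the join type, this makes $f$ the constant $1$. By Theorem~\ref{th:closure}(i), $\cl(W)$ contains only $Y$ and unions of members of $W$, the empty union possibly included. Since codes are incomparable, such a union can equal $L(v,c)\cup M(w,d)$ only if $c=c_v$ and $d=c_w$. In that case it is not in $B$. Also $Y\notin B$. So $\cl(W)$ misses $B$, and entailment fails.

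\emph{$\coNEXP$-hardness for the meet type.} In the preceding construction, replace each member of each trace by its complement in $Y$. Definable sets are closed under intersection, which gives the first direction. By Theorem~\ref{th:closure}(ii), the complements of the members of $\cl(W)$ are unions of complements of members of $W$, or $Y$. This gives the second direction exactly as before.

\emph{Both directions.} With one more atom in $J$, Lemma~\ref{lem:real} gives a program $\alpha'$ such that $\den{\alpha'}_Y=\den\alpha_Y\cup\den\beta_Y$ for every $Y$. By Theorem~\ref{th:main}, $\beta\ent\alpha'$ always holds, and $\alpha'\ent\beta$ holds iff $\alpha\ent\beta$.
\end{proof}

\subsection{The hypothesis on generation}

It would be natural to expect the trichotomy for all classes of contexts. This is false.

\begin{theorem}\label{th:cont}
There are continuum many different relations $\ent$ given by classes of mixed type. Some of them are undecidable.
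\end{theorem}
\begin{proof}
For $m\geq2$, let
\[
\delta_m=\bigwedge_{i=1}^m\neg\neg x_i\ \wedge\ (y_1\vee\dots\vee y_m)\ \wedge\bigwedge_{i\neq j}(x_i\to y_j).
\]
Its only classical model within $Y=\at(\delta_m)$ is $Y$ itself. The slice $\rho_m=\delta_m^Y$ is given by the displayed clause and implications. For $A\subseteq\{2,3,\dots\}$, let $\C_A$ be generated by the $\delta_k$ with $k\in A$. It has mixed type. We claim that $\rho_m$ is definable in $\C_A$ only if $m\in A$.

Suppose $m\notin A$, and that a founded system over $\{\rho_k:k\in A\}$ defines $\rho_m$. Let $h$ be the set of its atoms $z$ such that $z\sqsubseteq y_j$ holds for no $j$. Then $h\cap Y=\emptyset\notin\rho_m$, so $h$ violates a constraint $\rho_k(u_1,\dots,u_k,v_1,\dots,v_k)$. As $h$ is upward closed under $\sqsubseteq$, it must violate the clause $v_1\vee\dots\vee v_k$. So there is a map $\pi$ with $v_i\sqsubseteq y_{\pi(i)}$ for all $i$.

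Then $\bigvee_i y_{\pi(i)}$ holds throughout $\rho_m$. Since each $\{y_j\}$ belongs to $\rho_m$, the map $\pi$ is onto $\{1,\dots,m\}$. As $k\ne m$, we have $k>m$, and $\pi$ remains onto after some index $i_0$ is removed. Hence $u_{i_0}\sqsubseteq y_j$ for every $j$. The atom $u_{i_0}$ is not frozen, because $y_1$ is not. By Lemma~\ref{lem:basic}(iv), some $p\in Y$ satisfies $p\sqsubseteq y_j$ for every $j$. This is impossible, since $\rho_m$ contains $\{y_i\}$ and $\{x_i\}\cup\{y_j:j\neq i\}$ for every $i$.

Thus $\rho_m$ is definable in $\C_A$ iff $m\in A$. By Theorem~\ref{th:galois}, different sets $A$ give different relations, and only countably many of these can be decidable.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have characterised strong entailment with hidden atoms for every class of contexts closed under conjunction and substitution of atoms. The class enters only through a closure operator, which is determined by a Boolean clone whenever $\vee$ is not a polymorphism. For finitely generated classes and for classes generated by rules, the complexity takes exactly three values. Normal contexts fall in the hardest case, although they cannot be told apart from arbitrary contexts when no atom is hidden.

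Our lower bounds use disjunctive programs as inputs, and we have not classified the complexity when $\alpha$ and $\beta$ are themselves restricted. We have also assumed that every atom available to the context is observed. It remains to treat projection onto a smaller output alphabet, as in~\cite{OTW07}, and separate alphabets for heads and bodies, as in~\cite{Wol08}.

\appendix
\section{Remaining proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
For (i), identify all arguments of the relation.

For the other parts, let $\rho$ be the solution set of a system, and let $S\subseteq S'$ be sets of its atoms. Form a binary relation $\rho_{S,S'}(p,q)$ by substituting the constant $1$ for the atoms of $S$, the atom $q$ for those of $S'\setminus S$, and $p$ for the rest. It contains $11$. It contains $00$ iff $S\in\rho$, and $01$ iff $S'\in\rho$. It is definable if $S=\emptyset$ or if the fact is definable. If the fact is not definable, then $\emptyset\in\rho$ by (i).

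(ii) Choose $S\in\rho$ and $S'\supseteq S$ with $S'\notin\rho$, taking $S=\emptyset$ if the fact is not definable. Then $\rho_{S,S'}(p,q)\wedge\rho_{S,S'}(q,p)$ is equality.

(iii) If $S'\in\rho$ and its complement is not in $\rho$, then $\rho_{\emptyset,S'}$ is implication.

(iv) Let $\rho$ be the solution set, which is closed under union, and suppose $z$ is not frozen. Let $S$ be the largest solution omitting $z$. By foundedness, $S$ omits some $p\in Y$. Every solution omitting $z$ is included in $S$, so $p\sqsubseteq z$.

Now suppose $p\sqsubseteq z$ and $z\not\sqsubseteq p$, and let $S'$ be the largest solution omitting $p$. Then $S\subseteq S'$ and $z\in S'\setminus S$. Replace $S$ by $\emptyset$ if the fact is not definable. The definable relation $\rho_{S,S'}$ contains $00$, $01$ and $11$. It omits $10$ because $p\sqsubseteq z$. So implication is definable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:closure}]
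(i) For $D=\{0,1\}^k$, the hypothesis says that $\varphi_D$ is founded. It defines $\gen W$.

(ii) Upward closed relations are closed under $\vee$, so equality is definable by Lemma~\ref{lem:basic}(ii). It suffices to show that $\gen W$ is definable. We may therefore discard members of $W$ until none is generated by the others. In particular, no $H_i$ equals $Y$.

Suppose $f\in F$ is not the constant $1$ and $f(H_1,\dots,H_k)=Y$. As $Y\neq\emptyset$, the function $f$ is not constant. By Proposition~\ref{prop:post}, it is a non-empty conjunction of variables or an affine function. In the first case, some $H_i$ equals $Y$. In the second, $f=x_i\oplus g$ for some $i$ and some $g$ not depending on $x_i$. Then $H_i=f(H_1,\dots,H_{i-1},Y,H_{i+1},\dots,H_k)$, so $H_i$ is generated by the others. Both cases are excluded, and (i) applies.

(iii) The system $\varphi_D$ contains $c_p\to c$ whenever $c_p\leq c$, so it is founded. It defines a superset of $W$. Let $\varphi$ be any founded system defining some $R\supseteq W$, and extend each $H_i$ to a solution of $\varphi$. These $k$ solutions give every atom $z$ of $\varphi$ a column $c_z$, and $c_z\in D$ by Lemma~\ref{lem:basic}(iv). The map $z\mapsto c_z$ sends constraints of $\varphi$ to constraints of $\varphi_D$. Thus each solution $f$ of $\varphi_D$ gives a solution $z\mapsto f(c_z)$ of $\varphi$, and the visible part of $f$ lies in $R$.

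(iv) By Lemma~\ref{lem:basic}(iv), each atom of a founded system is frozen or takes the same value as a fixed atom of $Y$ in all solutions. Substituting the constant $1$ or that atom does not change the defined set. If there is a frozen atom, the fact is definable. So the definable sets are exactly the solution sets of constraints of the stated kind.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rules}]
Discard the relations that contain every tuple, and remove dummy arguments by identifying them with others. Then $\Gamma$ consists of clauses $\bigwedge N\to\bigvee M$ with $M\ne\emptyset$ and $M\cap N=\emptyset$. Closure under $\vee$ forces $|N|\leq1$.

Suppose some clause has $|N|=1$ and $|M|\geq2$. Identifying atoms gives $x\to y\vee z$ and implication. The constraints $w\to y\vee z$, $y\to w$ and $z\to w$ introduce a new atom $w$ equal to $y\vee z$ in a founded way. Iterating this, we define every clause with $|N|=1$. If $\Gamma$ also contains a positive clause, we obtain the fact, and hence every positive clause. So $\Gamma$ defines the same sets as $x\to y\vee z$, alone or together with the fact.

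Otherwise, $\Gamma$ contains only positive clauses and possibly implication. If the positive clauses have bounded length, there are finitely many up to renaming. If not, identifying atoms gives all of them, and $\C$ is wide.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:arity}]
If implication is not definable, use Theorem~\ref{th:closure}(iv). Otherwise, let a founded system $\varphi$ define $R$, and let $K\subseteq Y$ with $K\notin R$. We find a definable relation on at most $2r$ atoms of $Y$ that holds throughout $R$ and excludes $K$.

Let $h$ be the set of atoms $v$ of $\varphi$ such that $v\sqsubseteq q$ holds for no $q\in Y\setminus K$. If some $p\in K$ is not in $h$, then an implication $p\to q$ with $q\in Y\setminus K$ does the job. Otherwise $h\cap Y=K$, so $h$ violates a constraint $\rho(v_1,\dots,v_l)$ of $\varphi$. By Proposition~\ref{prop:post}, this constraint is a conjunction of implications and positive clauses. As $h$ is upward closed under $\sqsubseteq$, it violates one of the positive clauses, say $\bigvee_{i\in I}v_i$. For each $i\in I$, choose $q_i\in Y\setminus K$ with $v_i\sqsubseteq q_i$.

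Take new atoms $z_1,\dots,z_l$ and the following constraints:
\begin{itemize}
\item $\rho(z_1,\dots,z_l)$, and $z_i\to q_i$ for each $i\in I$;
\item the fact $z_i$, for each $i$ such that $v_i$ is frozen;
\item $p_i\to z_i$ for every other $i$, where $p_i\in Y$ and $p_i\sqsubseteq v_i$, as given by Lemma~\ref{lem:basic}(iv).
\end{itemize}
Facts are only used when they are definable. This system is founded on the at most $2l$ atoms $p_i,q_i$. Every member of $R$ extends to a solution, by giving $z_i$ the value of $v_i$ in a solution of $\varphi$. The set $K$ does not, since it forces $z_i=0$ for all $i\in I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refute}]
Say that $E$ \emph{refutes} $K$ if $\varphi_E$ has no solution with visible part $K$. If $E$ refutes $K$, then so does $D$, and $K\notin\cl(W)$ by Theorem~\ref{th:closure}(iii).

Conversely, let $K\notin\cl(W)$. We enlarge $E$ in rounds. Call $c\in E$ \emph{null} if it has value $0$ in every solution of $\varphi_E$ with visible part $K$. Null elements stay null as $E$ grows, and any element of $E$ below a null one is null. For some of the atoms $p\in Y$ we maintain a null element $m_p\geq c_p$. Initially $E=\{c_p:p\in Y\}$, and $m_p=c_p$ for $p\notin K$.

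In each round, define $h:D\to\{0,1\}$ by setting $h(c)=0$ iff $c\leq m_p$ for some $p$. If $h(c_q)=0$ for some $q\in K$, then $E$ refutes $K$ and we stop. Otherwise $h$ has visible part $K$, so it violates a constraint of $\varphi_D$ on $D$. Add the at most $r$ arguments of this constraint to $E$. By Proposition~\ref{prop:post}, the constraint implies a clause with at most one negative literal that $h$ violates. The positive literals of this clause are null. If there is no negative literal, $E$ refutes $K$ and we stop. Otherwise the negated element $c$ is null, and $h(c)=1$.

Choose $p$ with $c_p\leq c$. If $m_p$ is undefined, put $m_p=c$. If $m_p=d$ is defined, consider the eight tuples $e(a,b,t)$, for $a,b,t\in\{0,1\}$, whose $i$-th coordinate is
\[
1,\ a,\ b,\ t\qquad\text{when } (c_i,d_i)=(1,1),\ (1,0),\ (0,1),\ (0,0)\text{ respectively}.
\]
They all lie above $c\wedge d\geq c_p$, so they belong to $D$. Add them to $E$. Each coordinate of $e$ is a projection or the constant $1$, and is therefore a polymorphism. Hence, for every solution $f$ of $\varphi_E$, the ternary function $f\circ e$ is a polymorphism. In the join type, it must be a constant or a disjunction of variables. Therefore
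\[
f(c\vee d)=f(e(1,1,0))=f(e(1,0,0))\vee f(e(0,1,0))=f(c)\vee f(d).
\]
So $c\vee d$ is null, and we put $m_p=c\vee d$. This is strictly above $d$, because $h(c)=1$.

Each $m_p$ is set or increased at most $k+1$ times. Thus there are at most $n(k+1)+1$ rounds, and each adds at most $r+8$ elements.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ACF19} F.~Aguado, P.~Cabalar, J.~Fandinno, D.~Pearce, G.~P\'erez and C.~Vidal. Forgetting auxiliary atoms in forks. \emph{Artificial Intelligence} 275, 2019.
\bibitem{ACP15} F.~Aguado, P.~Cabalar, D.~Pearce, G.~P\'erez and C.~Vidal. A denotational semantics for equilibrium logic. \emph{Theory and Practice of Logic Programming} 15, 2015.
\bibitem{BKKR69} V.~G.~Bodnarchuk, L.~A.~Kaluzhnin, V.~N.~Kotov and B.~A.~Romov. Galois theory for Post algebras I, II. \emph{Cybernetics} 5, 1969.
\bibitem{BCRV03} E.~B\"ohler, N.~Creignou, S.~Reith and H.~Vollmer. Playing with Boolean blocks, part I: Post's lattice with applications to complexity theory. \emph{SIGACT News} 34, 2003.
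\bibitem{CKZ08} N.~Creignou, P.~Kolaitis and B.~Zanuttini. Structure identification of Boolean relations and plain bases for co-clones. \emph{Journal of Computer and System Sciences} 74, 2008.
\bibitem{EF03} T.~Eiter and M.~Fink. Uniform equivalence of logic programs under the stable model semantics. In \emph{Proc.\ ICLP}, 2003.
\bibitem{EG95} T.~Eiter and G.~Gottlob. On the computational cost of disjunctive logic programming: propositional case. \emph{Annals of Mathematics and Artificial Intelligence} 15, 1995.
\bibitem{ETW05} T.~Eiter, H.~Tompits and S.~Woltran. On solution correspondences in answer-set programming. In \emph{Proc.\ IJCAI}, 2005.
\bibitem{FTW15} J.~K.~Fichte, M.~Truszczy\'nski and S.~Woltran. Dual-normal logic programs -- the forgotten class. \emph{Theory and Practice of Logic Programming} 15, 2015.
\bibitem{Gei68} D.~Geiger. Closed systems of functions and predicates. \emph{Pacific Journal of Mathematics} 27, 1968.
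\bibitem{GL88} M.~Gelfond and V.~Lifschitz. The stable model semantics for logic programming. In \emph{Proc.\ ICLP/SLP}, 1988.
\bibitem{GKL16} R.~Gon\c{c}alves, M.~Knorr and J.~Leite. You can't always forget what you want: on the limits of forgetting in answer set programming. In \emph{Proc.\ ECAI}, 2016.
\bibitem{LN19} V.~Lagerkvist and G.~Nordh. On the strength of uniqueness quantification in primitive positive formulas. arXiv:1906.07031, 2019.
\bibitem{LPV01} V.~Lifschitz, D.~Pearce and A.~Valverde. Strongly equivalent logic programs. \emph{ACM Transactions on Computational Logic} 2, 2001.
\bibitem{OSTW21} J.~Oetsch, M.~Seidl, H.~Tompits and S.~Woltran. Beyond uniform equivalence between answer-set programs. \emph{ACM Transactions on Computational Logic} 22, 2021.
\bibitem{OTW07} J.~Oetsch, H.~Tompits and S.~Woltran. Facts do not cease to exist because they are ignored: relativised uniform equivalence with answer-set projection. In \emph{Proc.\ AAAI}, 2007.
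\bibitem{PY86} C.~H.~Papadimitriou and M.~Yannakakis. A note on succinct representations of graphs. \emph{Information and Control} 71, 1986.
\bibitem{Pea06} D.~Pearce. Equilibrium logic. \emph{Annals of Mathematics and Artificial Intelligence} 47, 2006.
\bibitem{PV04} D.~Pearce and A.~Valverde. Uniform equivalence for equilibrium logic and logic programs. In \emph{Proc.\ LPNMR}, 2004.
\bibitem{Post41} E.~L.~Post. \emph{The Two-Valued Iterative Systems of Mathematical Logic}. Princeton University Press, 1941.
\bibitem{SW24} Z.~G.~Saribatur and S.~Woltran. A unified view on forgetting and strong equivalence notions in answer set programming. In \emph{Proc.\ AAAI}, 2024.
\bibitem{Wol08} S.~Woltran. A common view on strong, uniform, and other notions of equivalence in answer-set programming. \emph{Theory and Practice of Logic Programming} 8, 2008.
\end{thebibliography}

\end{document}
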